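\documentclass[a4paper]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathrel{\mathscr{D}}}

\title[Euclid's algorithm and countable MV-algebras]{Euclid's algorithm and the co-ordinatization of countable MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lawson and Scott that every countable MV-algebra is the algebra of principal ideals of an AF inverse monoid.
The monoid is built directly from the MV-algebra by repeating a single operation, a lattice version of the subtraction step in Euclid's algorithm.
The proof starts from the axioms, and uses neither ordered groups nor any representation theorem.
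\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

MV-algebras go back to Chang's work on many-valued logic \cite{Chang}, and Mundici \cite{M1} discovered that the countable ones classify certain AF $C^{\ast}$-algebras.
In 2014, Lawson and Scott \cite{LS} found a discrete counterpart of this result.
They introduced AF inverse monoids, and proved that each countable MV-algebra can be {\em co-ordinatized} by one of them, in the sense that it is isomorphic to the algebra of principal ideals of that monoid.
Their proof embeds the MV-algebra in a lattice-ordered group by the theorems of Mundici \cite{M1} and Ravindran \cite{R}, and obtains a Bratteli diagram from the Effros--Handelman--Shen theorem \cite{EHS}.
It then builds a monoid from the diagram and identifies the universal group of the associated effect algebra.

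Other approaches are known.
Wehrung \cite[Theorem~5.2.10]{W} co-ordinatized MV-algebras of all cardinalities, by realizing the positive cones of abelian lattice-ordered groups as type monoids.
He also realized all countable conical refinement monoids as type monoids, using Dobbertin's theory of V-measures \cite{Dob}.
Earlier, Jen\v{c}a \cite{Jen} had represented every MV-algebra as the set of orbits of a group acting on the Boolean algebra generated by its underlying lattice.
These arguments first construct a measure on a Boolean algebra, and afterwards show that it has enough symmetries.
They do not in themselves provide an AF monoid.
To our knowledge, that part of the theorem has always been reached through dimension groups.

In this paper, we prove the theorem of Lawson and Scott, the AF property included, without leaving the MV-algebra.
We cut the unit interval into coloured tiles, weighted by elements of the MV-algebra, and use the partial bijections that carry tiles to tiles of the same colour.
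There is one way to refine a tiling: given colours of weights $a$ and $b$, cut a piece of weight $a \wedge b$ from every tile of either colour, and give all these pieces a new colour.
The heart of the proof is Proposition~\ref{prop:euclid}, which says that finitely many cuts allow a lighter set to be moved inside a heavier one.
The monoid we want is then just the union of a chain of finite monoids of partial bijections.

The ingredients have a history.
Replacing $a$ and $b$ by $a \wedge b$ and the two remainders is the algebraic form of starring a fan.
It is familiar from work on ultrasimplicial groups and Schauder bases \cite{M2,Marra,MMM}, which goes back to Elliott's study of totally ordered groups \cite{Elliott}.
Of this work, Marra's theorem \cite{Marra} that abelian lattice-ordered groups are ultrasimplicial is the closest to ours; see also \cite{CM}, where the Effros--Handelman--Shen theorem is avoided for finitely presented unital lattice-ordered groups.
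Our termination argument, which always treats a worst pair first, is adapted from proofs of the De Concini--Procesi lemma \cite{DCP,Panti} and of the principalization of monomial ideals \cite{Goward}.
Dealing with one relation at a time is the strategy of \cite{Shen,EHS}, and building a measure by successive subdivision is that of \cite{Dob}.
Our contribution is to run these ideas on the tiles themselves, so that one procedure yields the monoid, the measure and the AF structure together.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic definitions}

We follow the terminology of the 2014 version of \cite{LS}.
This section recalls it and proves two elementary lemmas.

\subsection{Boolean inverse monoids}

Background on inverse semigroups is in \cite{Law}.
Let $S$ be an inverse monoid with zero, with its natural partial order and its set of idempotents $E(S)$.
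Put $\mathbf{d}(s) = s^{-1}s$ and $\mathbf{r}(s) = ss^{-1}$.
For idempotents $e$ and $f$, we write $e \D f$ if $e = \mathbf{d}(s)$ and $f = \mathbf{r}(s)$ for some $s$, and we call $e$ and $f$ {\em orthogonal} if $ef = 0$.
Elements $s$ and $t$ are {\em compatible} if $s^{-1}t$ and $st^{-1}$ are idempotents.
We call $S$ {\em Boolean} if compatible pairs have joins, multiplication distributes over these joins, and $E(S)$ is a Boolean algebra.
The complement of $e$ is then written $\bar{e}$.

The monoid of all partial bijections of a set $X$ is denoted by $I(X)$, or by $I_{n}$ if $X$ has $n$ elements.
We identify a partial bijection with its graph.
The order is then inclusion, and two elements are compatible exactly when their union is a partial bijection.
The idempotents are the identity maps $1_{A}$ of the subsets $A \subseteq X$.

A monoid isomorphic to some $I_{n_{1}} \times \ldots \times I_{n_{r}}$ is called {\em semisimple}.
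An {\em AF inverse monoid} is a direct limit of a sequence of semisimple monoids, along injective homomorphisms that preserve $0$, $1$, binary meets and compatible binary joins.

\subsection{MV-algebras}

An {\em effect algebra} is a set $M$ with constants $0,1$ and a commutative, associative partial operation $\oplus$, subject to two conditions:
each $a$ has a unique $a'$ with $a \oplus a' = 1$, and $a \oplus 1$ is defined exactly when $a = 0$.
Write $a \leq b$ if $b = a \oplus c$ for some $c$.
We use the following first consequences of the axioms \cite{FB} without comment.
The element $0$ is neutral, and $\leq$ is a partial order with bottom $0$ and top $1$.
The sum $a \oplus b$ is defined exactly when $a \leq b'$.
If a finite sum is defined then so are its subsums.
Finally, we may cancel: $c \oplus a \leq c \oplus b$ implies $a \leq b$.
The sum of $n$ copies of $a$, if defined, is written $na$.

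As in \cite{LS}, an {\em MV-algebra} is an effect algebra that is a lattice and has the {\em refinement property}:
whenever $a_{1} \oplus a_{2} = b_{1} \oplus b_{2}$, there are elements $c_{ij}$ with $a_{i} = c_{i1} \oplus c_{i2}$ and $b_{j} = c_{1j} \oplus c_{2j}$.
Chang's total operation is given by $a \oplus (a' \wedge b)$, and so it is preserved by isomorphisms of effect algebras.

\begin{lemma}\label{lem:mv}
The following hold in an MV-algebra.
\begin{enumerate}
\item If $c = a \wedge b$, and $a = c \oplus u$ and $b = c \oplus v$, then $u \wedge v = 0$.
\item If $a \leq b_{1} \oplus \ldots \oplus b_{r}$, and $a \wedge b_{j} = 0$ for all $j$, then $a = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $c \oplus (u \wedge v)$ lies below both $a$ and $b$, and so below $c$.
Now cancel $c$.

(2) We use induction on $r$, the case $r = 0$ being trivial.
By refinement, $a = x \oplus y$ where $x \leq b_{1}$ and $y \leq b_{2} \oplus \ldots \oplus b_{r}$.
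Then $x \leq a \wedge b_{1} = 0$.
Hence $a = y$, and the induction hypothesis applies.
\end{proof}

\subsection{Co-ordinatization}

A {\em Foulis monoid} is a Boolean inverse monoid $S$ such that, for all idempotents $e$ and $f$,
\begin{itemize}
\item[(F1)] $e \D f \leq e$ implies $e = f$;
\item[(F2)] $e \D f$ implies $\bar{e} \D \bar{f}$.
\end{itemize}
In such a monoid, the $\mathscr{D}$-class $[e]$ of an idempotent is identified with the principal ideal $SeS$.
The poset $S/\mathscr{J}$ of principal ideals thereby carries a partial addition.
Two classes have a sum exactly when they have orthogonal representatives $e$ and $f$, and then $[e] \oplus [f] = [e \vee f]$.
The {\em lattice condition} is the requirement that $S/\mathscr{J}$ be a lattice.

Let $S$ be a Boolean inverse monoid and $M$ an MV-algebra.
We call a function $\mu \colon E(S) \rightarrow M$ an {\em invariant mean} if $\mu(1) = 1$, if $\mu$ is constant on $\mathscr{D}$-classes, and if $\mu(e \vee f) = \mu(e) \oplus \mu(f)$ whenever $e$ and $f$ are orthogonal.
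It is {\em faithful} if $\mu(e) = 0$ implies $e = 0$.
It {\em has comparison} if $\mu(e) \leq \mu(f)$ implies that $e \D g \leq f$ for some idempotent $g$.
The next lemma is an $M$-valued version of an argument in \cite[Section~2.4]{LS}.

\begin{lemma}\label{lem:mean}
Let $\mu \colon E(S) \rightarrow M$ be a faithful, surjective invariant mean that has comparison.
Then $S$ is a Foulis monoid satisfying the lattice condition, and $[e] \mapsto \mu(e)$ is an isomorphism from $S/\mathscr{J}$ to $M$.
\end{lemma}
\begin{proof}
If $g \leq f$ then $\mu(f) = \mu(g) \oplus \mu(f\bar{g})$.
Thus $\mu(g) \leq \mu(f)$ and, by cancellation and faithfulness, equality forces $g = f$.
This proves (F1).
Together with comparison, it also shows that $\mu(e) = \mu(f)$ if, and only if, $e \D f$.
Since $\mu(\bar{e}) = \mu(e)'$, we get (F2).

The map $[e] \mapsto \mu(e)$ is therefore a bijection onto $M$, and it preserves $1$ and all defined sums.
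Conversely, suppose that $\mu(e) \oplus \mu(f)$ is defined.
Then $\mu(e) \leq \mu(f)' = \mu(\bar{f})$, so $e \D g \leq \bar{f}$ for some $g$, and $[e] \oplus [f]$ is defined.
Hence the map is an isomorphism of effect algebras.

It remains to check that the order is inclusion of principal ideals.
If $\mu(e) \leq \mu(f)$, there is an element $x$ with $\mathbf{d}(x) = e$ and $\mathbf{r}(x) \leq f$, and so $e = x^{-1}fx \in SfS$.
If, conversely, $e = sft$ then $x = fte$ satisfies $sx = e$ and $x = fxe$.
Thus $\mathbf{d}(x) = e$ and $\mathbf{r}(x) \leq f$, giving $\mu(e) \leq \mu(f)$.
Every principal ideal is generated by an idempotent, so $S/\mathscr{J}$ is order-isomorphic to the lattice $M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tilings}

In this section, we fix an MV-algebra $M$, describe the finite stages of our construction, and show how to pass from one to the next.

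\subsection{The monoid of a tiling}

A {\em tile} is a real interval $[x,y)$ with $x < y$.
For tiles $T$ and $U$, let $\tau_{UT} \colon T \rightarrow U$ be the unique increasing affine bijection.
By uniqueness, $\tau_{TT} = 1_{T}$ and $\tau_{VU}\tau_{UT} = \tau_{VT}$.

A {\em tiling} $P$ is a finite set of pairwise disjoint tiles, in which each tile has a {\em colour} and each colour $i$ in use has a non-zero {\em weight} $w_{i} \in M$.
Different colours may have the same weight, and weights have nothing to do with lengths.
A {\em figure} of $P$ is a union, possibly empty, of its tiles.
We write $|A|_{i}$ for the number of tiles of colour $i$ in a figure $A$.
The {\em weight} of $A$ is
$$\mu(A) = \bigoplus_{i} |A|_{i}\, w_{i},$$
provided that this sum is defined.
Let $\mathsf{S}(P)$ be the set of partial bijections that are unions of maps $\tau_{UT}$, where $T$ and $U$ are tiles of $P$ of the same colour.

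\begin{lemma}\label{lem:tiling}
Let $P$ be a tiling whose tiles have union $Y$.
\begin{enumerate}
\item $\mathsf{S}(P)$ is a semisimple inverse submonoid of $I(Y)$, in which meets are intersections and compatible joins are unions.
\item Its idempotents are the maps $1_{A}$ where $A$ is a figure, and $1_{A} \D 1_{B}$ if, and only if, $|A|_{i} = |B|_{i}$ for every colour $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The colour-preserving partial bijections $\pi$ of the finite set of tiles form a monoid isomorphic to $\prod_{i} I_{|Y|_{i}}$.
The graphs of the maps $\tau_{UT}$ are non-empty and pairwise disjoint.
Hence $\pi \mapsto \bigcup_{T} \tau_{\pi(T)T}$ is an isomorphism onto $\mathsf{S}(P)$ that preserves intersections and unions.
Both parts follow.
\end{proof}

We say that a tiling $Q$ {\em extends} $P$ if $\mathsf{S}(P) \subseteq \mathsf{S}(Q)$, so that figures of $P$ are figures of $Q$, and if every figure that has a weight in $P$ has the same weight in $Q$.
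This relation is transitive.
For instance, adjoining a tile disjoint from the others gives an extension.

\subsection{Euclid's algorithm}

Let $i$ and $j$ be distinct colours of $P$ with $c = w_{i} \wedge w_{j} \neq 0$.
To {\em cut $P$ at $(i,j)$}, introduce one new colour $k$, of weight $c$.
Then, for each $l \in \{i,j\}$, write $w_{l} = c \oplus v_{l}$ and do the following.
\begin{itemize}
\item If $v_{l} \neq 0$, bisect every tile of colour $l$.
The left halves receive the colour $k$.
The right halves keep the colour $l$, whose weight becomes $v_{l}$.
\item If $v_{l} = 0$, every tile of colour $l$ receives the colour $k$, and the colour $l$ disappears.
\end{itemize}
The colours of $P$ that are still in use are said to {\em survive}.

\begin{lemma}\label{lem:cut}
Let $Q$ be obtained by cutting $P$ at $(i,j)$.
\begin{enumerate}
\item $Q$ extends $P$.
\item A figure $A$ of $P$ contains $|A|_{i} + |A|_{j}$ tiles of the new colour, where these two numbers are counted in $P$.
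It contains as many tiles of each surviving colour as it did before.
\item The new weight of a surviving colour lies below its old weight.
If $i$ and $j$ both survive, their new weights have meet $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Tiles $T$ and $U$ of the same colour are treated alike.
If they are not bisected, they still have the same colour.
If they are, then $\tau_{UT}$ is the union of the increasing affine bijections between their left halves and between their right halves.
Thus $\mathsf{S}(P) \subseteq \mathsf{S}(Q)$.
Each old tile keeps its weight as a figure, because $w_{l} = c \oplus v_{l}$.
This proves (1).
Parts (2) and (3) are read off from the definition, using Lemma~\ref{lem:mv}(1) for the last assertion.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:euclid}
Let $A$ and $B$ be figures of a tiling $P$ whose weights are defined and satisfy $\mu(A) \leq \mu(B)$.
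Then finitely many cuts turn $P$ into a tiling $Q$ such that some element of $\mathsf{S}(Q)$ has domain $A$ and range contained in $B$.
\end{proposition}
\begin{proof}
For each colour $l$, put $n_{l} = |A|_{l} - |B|_{l}$.
A {\em conflict} is a pair of colours $(i,j)$ such that
$$n_{i} > 0 > n_{j} \quad \mbox{and} \quad w_{i} \wedge w_{j} \neq 0.$$
Its {\em size} is the positive integer $n_{i} - n_{j}$.

We first remove all conflicts.
Choose a conflict $(i,j)$ of the largest size $m$, and cut at $(i,j)$.
By Lemma~\ref{lem:cut}, each surviving colour $l$ keeps its number $n_{l}$, and its weight can only go down.
The new colour $k$ has weight below the old weights of both $i$ and $j$, and $n_{k} = n_{i} + n_{j}$.
In particular, $n_{j} < n_{k} < n_{i}$.
Consider a conflict of the new tiling.
\begin{itemize}
\item If it does not involve $k$, then it was already a conflict, of the same size.
It is not $(i,j)$, by Lemma~\ref{lem:cut}(3).
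\item If it is $(k,l)$, then $(i,l)$ was a conflict, and so $n_{k} - n_{l} < n_{i} - n_{l} \leq m$.
\item If it is $(l,k)$, then $(l,j)$ was a conflict, and so $n_{l} - n_{k} < n_{l} - n_{j} \leq m$.
\end{itemize}
Thus the cut removes a conflict of size $m$ and creates only smaller ones.
After finitely many such cuts, all conflicts have size less than $m$.
By induction on $m$, we reach a tiling $Q$ with no conflicts.

The inequality $\mu(A) \leq \mu(B)$ still holds in $Q$.
For each colour $l$ of $Q$, cancel $\min(|A|_{l},|B|_{l})$ copies of $w_{l}$ from both sides.
This leaves
$$\bigoplus_{n_{i} > 0} n_{i}w_{i} \; \leq \; \bigoplus_{n_{j} < 0} (-n_{j})w_{j}.$$
Suppose that $n_{i} > 0$ for some $i$.
Then $w_{i}$ lies below the right-hand side and, as there are no conflicts, it has meet $0$ with each $w_{j}$ occurring there.
Lemma~\ref{lem:mv}(2) gives $w_{i} = 0$, whereas colours have non-zero weights.
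Hence $|A|_{l} \leq |B|_{l}$ for every colour $l$.
So $B$ contains a figure with exactly as many tiles of each colour as $A$, and Lemma~\ref{lem:tiling}(2) supplies the required element.
\end{proof}

\begin{example}
{\em Let $M$ be the chain $\{0,1,\ldots,12\}$ under partial addition.
Let $A$ consist of three tiles of a colour of weight $2$, and $B$ of two tiles of a colour of weight $3$.
Recording each colour $l$ by the pair $(w_{l},n_{l})$, the successive cuts are
$$\{(2,3),(3,-2)\} \rightarrow \{(2,1),(1,-2)\} \rightarrow \{(1,1),(1,-1)\} \rightarrow \{(1,0)\}.$$
At the end, $A$ and $B$ each consist of six tiles of one and the same colour.
Its weight is the greatest common divisor of $2$ and $3$.}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}

We can now establish \cite[Theorem~4.1]{LS}, together with the AF property.

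\begin{theorem}[Co-ordinatization]\label{the:main}
For every countable MV-algebra $M$ there is an AF inverse monoid $S$, which is a Foulis monoid satisfying the lattice condition, with $S/\mathscr{J} \cong M$.
\end{theorem}
\begin{proof}
If $0 = 1$ in $M$, take the one-element monoid $I_{0}$.
Otherwise, list the non-zero elements of $M$ as $a_{0} = 1, a_{1}, a_{2}, \ldots$, allowing repetitions.

We define tilings $P_{n}$ of $[0,n+1)$ recursively.
The tiling $P_{0}$ has the single tile $X = [0,1)$, of weight $1$.
Given $P_{n}$, there are only finitely many pairs $(A,B)$ of its figures whose weights are defined and satisfy $\mu(A) \leq \mu(B)$.
Apply Proposition~\ref{prop:euclid} to these pairs one after another, as Lemma~\ref{lem:cut}(1) allows.
Then adjoin the tile $[n+1,n+2)$, with a new colour of weight $a_{n+1}$.
The result is $P_{n+1}$.
It extends $P_{n}$ and has the following property.
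\begin{itemize}
\item[($\ast$)] If $A$ and $B$ are figures of $P_{n}$ with $\mu(A) \leq \mu(B)$, then some element of $\mathsf{S}(P_{n+1})$ has domain $A$ and range contained in $B$.
\end{itemize}

Let $S_{n}$ consist of the elements of $\mathsf{S}(P_{n})$ whose domain and range lie in $X$.
This is the monoid of the tiling formed by the tiles of $P_{n}$ inside $X$, and $S_{n} \subseteq S_{n+1}$.
Put
$$S = \bigcup_{n=0}^{\infty} S_{n} \subseteq I(X).$$
By Lemma~\ref{lem:tiling}, each $S_{n}$ is semisimple, with zero $\emptyset$ and identity $1_{X}$, and its meets, compatible joins and complements are those of $I(X)$.
Hence $S$ is a Boolean inverse monoid, and it is AF.

An idempotent of $S$ has the form $1_{A}$, where $A \subseteq X$ is a figure of some $P_{n}$.
The weight of $A$ is defined, being a subsum of $\mu(X) = 1$, and it does not depend on $n$.
Put $\mu(1_{A}) = \mu(A)$.
Any finitely many elements of $S$ lie in one $S_{n}$.
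So $\mu$ is additive on orthogonal idempotents by the definition of weight, and it is constant on $\mathscr{D}$-classes by Lemma~\ref{lem:tiling}(2).
Thus $\mu$ is an invariant mean.
It is faithful because tiles have non-zero weights, and it has comparison by ($\ast$).

Finally, apply ($\ast$) to $A = [n,n+1)$ and $B = X$, whose weights are $a_{n}$ and $1$.
The range of the resulting map is a figure $C \subseteq X$ of $P_{n+1}$, and $\mu(1_{C}) = a_{n}$ by Lemma~\ref{lem:tiling}(2).
Since the empty figure has weight $0$, the mean $\mu$ is surjective.
Lemma~\ref{lem:mean} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

A Bratteli diagram for $S$ can be read off from the proof.
Its vertices at level $n$ are the colours of $P_{n}$ that occur in $X$.
The number of edges from a colour $i$ at level $n$ to a colour $l$ at level $n+1$ is the number of tiles of colour $l$ inside any one tile of colour $i$.
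In \cite{LS}, the diagram comes from the Effros--Handelman--Shen theorem.
Here that work is done by Proposition~\ref{prop:euclid}, which can be so much more elementary because the meet tells us where to cut.

Countability was used only to list the elements of $M$.
It cannot be dropped from Theorem~\ref{the:main}, since AF inverse monoids are countable.
For uncountable MV-algebras, and monoids that are then necessarily not AF, the reader should turn to \cite{Jen,W}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
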